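\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vn}{VN}

\title[Malnormal subgroups]{Malnormal subgroups of irreducible lattices:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E40, 20G20, 22D25}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a torsion-free uniform lattice in a connected semisimple real algebraic group of real rank $d$ without compact factors. We give a short proof that $\Gamma$ has a malnormal subgroup isomorphic to $\bb Z^d$ if it is irreducible, and show that it has none if it is reducible. The subgroup is the centralizer of a product of powers of conjugates of one element. It generates a masa of $\vn(\Gamma)$ with Puk\'anszky invariant $\{\infty\}$.
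\end{abstract}

\maketitle

\section{Introduction}

A subgroup $A$ of a group $\Gamma$ is called \emph{malnormal} when $A\cap xAx^{-1}$ is trivial for every $x\in\Gamma$ outside $A$. Such a subgroup contains the centralizer of each of its nontrivial elements. This note gives a short proof of a theorem of Robertson and Steger \cite{RS}, in the following corrected form.

\begin{theorem}\label{main}
Let $G$ be a connected semisimple real algebraic group of $\bb R$-rank $d\ge1$ such that $G(\bb R)$ has no compact factors, and let $\Gamma<G(\bb R)$ be a torsion-free uniform lattice.
\begin{itemize}
\item[(a)] If $\Gamma$ is irreducible, it has a malnormal subgroup $A\cong\bb Z^d$.
\item[(b)] If $\Gamma$ is reducible, it has no nontrivial malnormal abelian subgroup.
\end{itemize}
\end{theorem}

As usual, $\Gamma$ is \emph{reducible} if $G$ is an almost direct product of nontrivial connected normal $\bb R$-subgroups $G_1,G_2$ such that $(\Gamma\cap G_1)(\Gamma\cap G_2)$ has finite index in $\Gamma$. In \cite[Theorem 1.1]{RS} the conclusion of (a) is asserted without irreducibility. By (b), a product of two surface groups in $\mathrm{PGL}_2(\bb R)^2$ is a counterexample to that assertion, and (a) covers every lattice for which it is true.

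The motivation comes from the group von Neumann algebra $\vn(\Gamma)$. Suppose that $\vn(A)$ is a maximal abelian $\star$-subalgebra (masa) of $\vn(\Gamma)$. The left and right actions of $A$ on $\ell^2(\Gamma-A)$ generate an abelian algebra, whose commutant is of type $\mathrm I$. The \emph{Puk\'anszky invariant} of the masa is the set of $n\le\infty$ for which this commutant has a summand of type $\mathrm I_n$. Section~\ref{puk} recovers, for irreducible lattices, the masas with invariant $\{\infty\}$ obtained in \cite{RS}.

The proof in \cite{RS} starts from a theorem of Prasad and Rapinchuk \cite{PR1} on maximal tori which are irreducible over a finitely generated field $K$. (Such tori do not exist when $G$ is a nontrivial product over $K$.) It then studies the action of $\Gamma$ on a flat of the symmetric space. The theorem of Prasad and Rapinchuk, whose proof is outlined in \cite[Remark 3.2]{PR2}, depends on showing that the closure of $\Gamma$ in a product of $p$-adic groups is open, and on determining the Galois group of a splitting field over $K$ by comparison with local tori.

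We do not quote that theorem, but we keep the central idea of its proof: impose an open condition at one prime for each element of the Weyl group, and conclude with Jordan's lemma on fixed points. The savings are in the other steps.
\begin{itemize}
\item[$\bullet$] No approximation theorem is used. The required element is
$$\prod_i g_i\,\delta^{\,j!\,t_i}g_i^{-1},$$
where the $t_i$ solve finitely many congruences. Since $j!$ tends to $\infty$ in $\bb R$ and to $0$ in every $\bb Q_p$, one limit gives the real condition and all the $p$-adic conditions together.
\item[$\bullet$] No Galois group over $K$ is computed. We follow the multiplicative relations among the eigenvalues of a single element, and the only Galois groups that occur are those of the cyclic extensions $\bb Q_p(p^{1/m})$.
\item[$\bullet$] The symmetric space is not needed. Malnormality follows in a few lines inside one simple factor of $G(\bb C)$.
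\end{itemize}

Two other devices are borrowed. The detection of $\bb R$-regular elements by proximality, used in Lemma~\ref{real}, is classical; see \cite{PRag,Pr}. The construction of the torus in Lemma~\ref{local} is also known; compare \cite[Lemma 3.3.2]{DB}, where it is credited to M.~Reeder.

\section{Malnormal abelian subgroups of lattices}

Let $G$, $d$ and $\Gamma$ be as in Theorem~\ref{main}. Besides the basic structure theory of semisimple groups and elementary $p$-adic analysis, we use four standard facts.
\begin{itemize}
\item[(1)] $\Gamma$ is finitely generated, and is Zariski dense in $G$ by Borel's density theorem \cite[Chapters V and VI]{Ra}.
\item[(2)] If $\Gamma$ is irreducible, it has finite intersection with each proper connected normal subgroup of $G(\bb R)^\circ$ \cite[Corollary 5.21]{Ra}.
\item[(3)] The centralizer in $\Gamma$ of an element $\gamma\in\Gamma$ is cocompact in the centralizer of $\gamma$ in $G(\bb R)$ \cite[Lemma 1.14]{Ra}.
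\item[(4)] Given a finitely generated field $K$ of characteristic zero and a finite subset of $K$, there are infinitely many primes $p$ for which some embedding $K\to\bb Q_p$ sends that subset into $\bb Z_p$ \cite{Ca}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Put $\Gamma_i=\Gamma\cap G_i$. The group $\Gamma_1\Gamma_2$ is Zariski dense in $G$, so neither $\Gamma_i$ is abelian. A nontrivial malnormal subgroup $A$ is infinite, so it contains an element $a_1a_2\ne1$ with $a_i\in\Gamma_i$. Say $a_1\neq1$. Since $a_1$ commutes with $a_1a_2$, it lies in $A$. Since $\Gamma_2$ commutes with $a_1$, it is contained in $A$. Thus $A$ is not abelian.
\end{proof}

From now on $\Gamma$ is irreducible. Fix a simple ideal $\fk h$ of the complexified Lie algebra of $G$, and let $n=\dim\fk h$. A Chevalley basis of $\fk h$ realizes its adjoint group $H$ as a $\bb Q$-subgroup of $\mathrm{GL}_n$, with a diagonal maximal torus $T$. Let $\fk t\subset\fk h$ be the corresponding Cartan subalgebra and $W$ the Weyl group. The adjoint action gives a surjection $G(\bb C)\to H(\bb C)$. By (2), its kernel meets $\Gamma$ in a finite group, which must be trivial. We may therefore also regard $\Gamma$ as a Zariski dense subgroup of $H(\bb C)$.

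Let $\fk a$ be the Lie algebra of a maximal $\bb R$-split torus of $G$. The hyperbolic part of an element $g\in G(\bb R)$ is conjugate to $\exp Z$, with $Z$ in the closed positive Weyl chamber of $\fk a$. One calls $g$ \emph{$\bb R$-regular} if $Z$ lies in the open chamber. In that case the centralizer of $\exp Z$ in $G(\bb R)$ is $M\times\exp\fk a$ with $M$ compact, so the centralizer of $g$ is the product of a compact group and a copy of $\bb R^d$.

\begin{proposition}\label{key}
There is an $\bb R$-regular element $\gamma\in\Gamma$ such that, for each $a\in\Gamma-\{1\}$ commuting with $\gamma$, the Zariski closure of $\langle a\rangle$ in $H$ is a maximal torus.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $A$ be the centralizer of $\gamma$ in $\Gamma$. By (3), it is a uniform lattice in the product of a compact group and $\bb R^d$. Being torsion-free, it projects isomorphically onto a lattice in $\bb R^d$. Hence $A\cong\bb Z^d$.

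Let $S$ be the Zariski closure of $\langle\gamma\rangle$ in $H$. This maximal torus is its own centralizer, so $A=\Gamma\cap S$. By the proposition, every nontrivial element of $A$ generates a Zariski dense subgroup of $S$.

Suppose that $x\in\Gamma-\{1\}$ and $1\ne a\in A\cap xAx^{-1}$. The Zariski closure of $\langle a\rangle$ is both $S$ and $xSx^{-1}$. So $x$ normalizes $S$, and $x^{|W|}$ is a nontrivial element of $\Gamma\cap S=A$. As $x$ commutes with this element, it centralizes $S$. Therefore $x\in A$.
\end{proof}

The proposition needs one lemma over $\bb R$ and one over $\bb Q_p$. Put $N=n^2$.

\begin{lemma}\label{real}
There are elements $\delta\ne1$ and $g_1,\dots,g_N$ of $\Gamma$ such that
\begin{itemize}
\item[(i)] the matrices $g_1,\dots,g_N\in H(\bb C)$ form a basis of $M_n(\bb C)$;
\item[(ii)] $g_1\delta^{e_1}g_1^{-1}\cdots g_N\delta^{e_N}g_N^{-1}$ is $\bb R$-regular whenever all the integers $e_i$ are sufficiently large.
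\end{itemize}
\end{lemma}

\begin{proof}
Let $k$ be the number of positive restricted roots of $G$, counted with multiplicity, and let $\rho=\bigwedge^k\Ad$. If $g$ and $Z$ are as above, the $k$-th largest modulus of an eigenvalue of $\Ad g$ is $\min_{\alpha>0}e^{\alpha(Z)}$, and the next is $1$. Thus $g$ is $\bb R$-regular exactly when $\rho(g)$ is \emph{proximal}, that is, has only one eigenvalue $\lambda_g$ of maximal modulus, counted with multiplicity. In that case $\lambda_g^{-j}\rho(g^j)$ converges to a projection $P_g$ of rank one as $j\to\infty$. Also, by continuity of eigenvalues, every operator near a rank one operator of nonzero trace is proximal.

Take any $\bb R$-regular $b\in G(\bb R)$. Since $\Gamma$ is uniform, there is a bounded sequence $(c_j)$ in $G(\bb R)$ with $b^jc_j\in\Gamma$. Pass to a subsequence along which $c_j\to c$. By Zariski density, some $g\in\Gamma$ satisfies $\tr(P_b\,\rho(cg))\ne0$, since $g=c^{-1}$ does. As
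$$\lambda_b^{-j}\rho(b^jc_jg)\longrightarrow P_b\,\rho(cg),$$
the element $\delta=b^jc_jg\in\Gamma$ is $\bb R$-regular for large $j$. Fix such a $\delta$.

For $(g_1,\dots,g_N)\in G^N$ put $Q=\prod_i\rho(g_i)P_\delta\,\rho(g_i)^{-1}$. The Zariski open condition $\tr Q\neq0$ holds at $(1,\dots,1)$. Condition (i) is also Zariski open, and it holds somewhere by Burnside's theorem, because $H$ acts irreducibly on $\fk h$. Hence both hold at some point of $\Gamma^N$. Finally, the image under $\rho$ of the product in (ii), divided by $\lambda_\delta^{e_1+\dots+e_N}$, tends to $Q$ as $\min e_i\to\infty$. This proves (ii).
\end{proof}

Each $w\in W$ has a representative $n_w\in H(\bb C)$ of finite order \cite{Ti}. Let $m$ be a common multiple of these orders, and let $\zeta$ be a primitive $m$-th root of unity. The element $n_w$ lies in some maximal torus $(\bb C^\times)^r$ of $H$, where its coordinates are powers of $\zeta$. So there is an algebraic homomorphism
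$$\mu_w:\bb C^\times\to H(\bb C),\qquad \mu_w(\zeta)=n_w.$$
Choose a finitely generated field $K\subset\bb C$ which contains $\zeta$ and the matrix entries of $\Gamma<H(\bb C)$, and over which all the $\mu_w$ are defined.

Let $\mathcal X$ be the character group of $T$. For a point $s$ of $T$ over any field of characteristic zero, put
$$R(s)=\{\chi\in\mathcal X:\chi(s)=1\}.$$
The characters of $T$ are defined over $\bb Q$, so $R(s)$ does not change when a field embedding is applied to the entries of $s$. Moreover $R(n_wsn_w^{-1})=wR(s)$.

\begin{lemma}\label{local}
Fix $w\in W$ and an embedding $K\subset\bb Q_p$. There is a nonempty open set $C\subset\fk h(\bb Q_p)$, stable under nonzero scalars, with the following property. If $a\in H(\bb Q_p)$ fixes a vector in $C$, then $a$ is conjugate in $H(\overline{\bb Q}_p)$ to a point $s$ of $T$ with $wR(s)=R(s)$.
\end{lemma}

\begin{proof}
Let $E=\bb Q_p(\pi)$, where $\pi^m=p$. Since $\zeta\in\bb Q_p$, this extension is cyclic of degree $m$, and its Galois group is generated by $\sigma:\pi\mapsto\zeta\pi$. The element $u=\mu_w(\pi)\in H(E)$ satisfies
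$$\sigma(u)=\mu_w(\zeta\pi)=n_wu.$$
Hence the Cartan subalgebra $u^{-1}\fk t(E)$ is stable under $\sigma$, and so is spanned by its intersection $\fk c$ with $\fk h(\bb Q_p)$. Put
$$C=\{hX: h\in H(\bb Q_p),\ X\in\fk c\text{ regular}\}.$$
This set is nonempty and stable under nonzero scalars. It is open by the inverse function theorem, because the derivative of $(h,X)\mapsto hX$ at $(1,X)$ has image $[\fk h,X]+\fk c=\fk h$ when $X$ is regular.

If $a$ fixes $hX\in C$, then $s=uh^{-1}ahu^{-1}$ fixes the regular element $uX$ of $\fk t(E)$, so $s\in T(E)$. Since $\sigma$ fixes $a$ and $h$, we have $\sigma(s)=n_wsn_w^{-1}$. Therefore $R(s)=R(\sigma(s))=wR(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $\delta$ and $g_1,\dots,g_N$ from Lemma~\ref{real}. By (4), there are distinct primes $p_w$, one for each $w\in W$, and embeddings $K\to\bb Q_{p_w}$ under which $\delta\in\mathrm{GL}_n(\bb Z_{p_w})$. Let $C_w$ be the set given by Lemma~\ref{local} for $w$ and the corresponding embedding. After replacing $\delta$ by a positive power, we may assume that it is $p_w$-adically close to $1$ for every $w$. Then $\delta=\exp(\ad Y_w)$ for some small nonzero $Y_w\in\fk h(\bb Q_{p_w})$.

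The matrices $g_i$ form a basis of $M_n(K)$, hence of $M_n(\bb Q_{p_w})$, so the vectors $g_iY_w$ span $\fk h(\bb Q_{p_w})$. The condition
\begin{equation}\label{cong}
\sum_{i=1}^N t_i\,g_iY_w\in C_w
\end{equation}
therefore defines a nonempty open set of $t\in\bb Z_{p_w}^N$. This set contains a residue class modulo a power of $p_w$. By the Chinese remainder theorem, there are positive integers $t_1,\dots,t_N$ satisfying \eqref{cong} for all $w$ at once. For $q=j!$ put
$$\gamma_q=g_1\delta^{qt_1}g_1^{-1}\cdots g_N\delta^{qt_N}g_N^{-1}\in\Gamma.$$
As $j\to\infty$ we have $q\to0$ in $\bb Q_{p_w}$, and expanding the exponentials gives
$$\gamma_q=1+q\ad\Bigl(\sum_i t_i\,g_iY_w\Bigr)+O(q^2).$$
Thus $\log\gamma_q=\ad Z_{q,w}$, where $Z_{q,w}\in\fk h(\bb Q_{p_w})$ and $q^{-1}Z_{q,w}$ tends to the vector in \eqref{cong}. Fix $j$ so large that $Z_{q,w}\in C_w$ for every $w$ and, by Lemma~\ref{real}, $\gamma=\gamma_q$ is $\bb R$-regular.

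Now let $a\in\Gamma-\{1\}$ commute with $\gamma$. Then $a$ commutes with each of the logarithms of $\gamma$, so it fixes each $Z_{q,w}$, and Lemma~\ref{local} applies to $a$ for every $w$. In particular $a$ is semisimple, so it is conjugate in $H(\overline K)$ to some $s_0\in T(\overline K)$. Put $R=R(s_0)$.

Given $w$, extend the chosen embedding of $K$ to $\overline K\to\overline{\bb Q}_{p_w}$. The image of $s_0$ and the element $s$ of Lemma~\ref{local} are points of $T$ which are conjugate under $H$, hence under $W$. So $R(s)$ belongs to the $W$-orbit of $R$, and it is fixed by $w$. Thus \emph{every} element of $W$ has a fixed point in this orbit. For a transitive action of a finite group the average number of fixed points is $1$, and the identity fixes every point. It follows that the orbit is a single point (this is Jordan's lemma).

So $R$ is $W$-invariant. As $W$ acts irreducibly on $\mathcal X\otimes\bb Q$, the subgroup $R$ is either zero or of finite index in $\mathcal X$. The second case would force $a$ to have finite order. Hence $R=0$, which says that $\langle s_0\rangle$ is Zariski dense in $T$. The Zariski closure of $\langle a\rangle$ is therefore a conjugate of $T$.
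\end{proof}

\section{The Puk\'anszky invariant}\label{puk}

The link with operator algebras is the following known result; see \cite[Theorem 4.1]{SS} and \cite[Proposition 3.1]{RS}.

\begin{proposition}\label{count}
Let $A$ be a malnormal abelian subgroup of a countable group $\Gamma$, and assume that $\vn(A)$ is a masa of the factor $\vn(\Gamma)$. Then the only element of its Puk\'anszky invariant is the number of double cosets $AxA$ other than $A$.
\end{proposition}

\begin{corollary}\label{masa}
If $\Gamma$ is an irreducible lattice as in Theorem~\ref{main} and $A$ is the subgroup constructed above, then $\vn(A)$ is a masa of $\vn(\Gamma)$ with Puk\'anszky invariant $\{\infty\}$.
\end{corollary}

\begin{proof}
Since $\Gamma$ is Zariski dense in the connected centreless group $H$, its nontrivial conjugacy classes are infinite, and $\vn(\Gamma)$ is a factor. For $x\notin A$, malnormality shows that the elements $axa^{-1}$, $a\in A$, are distinct. A function in $\ell^2(\Gamma)$ which is invariant under conjugation by $A$ must then vanish outside $A$. So $\vn(A)$ is a masa.

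Each double coset $AxA$ lies in $SxS$, whose Zariski closure has dimension at most $2\dim S<\dim H$. Finitely many of these cannot cover the Zariski dense group $\Gamma$. Now apply Proposition~\ref{count}.
\end{proof}

\begin{remark}
The double coset count in \cite{RS} is also based on dimension. Theorem~\ref{main}(b) does not exclude masas with invariant $\{\infty\}$ for reducible lattices. It shows only that they cannot come from malnormal abelian subgroups.
\end{remark}

\end{document}
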